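# Sharp asymptotics of p-capacitary potentials and of the weak inverse mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic behaviour of $p$-capacitary potentials ($1<p<n$) and of the weak inverse mean curvature flow ($p=1$) in two settings. The first is that of $C^0$-asymptotically conical ends, with no curvature assumption. The second is that of manifolds with $\mathrm{Ric}\ge0$ and Euclidean volume growth, with no assumption on the tangent cones at infinity. The convergence is uniform down to $p=1$. Both results follow from a necessary and sufficient condition that does not depend on $p$. For $p>1$ we also find the optimal remainder on conical ends, assuming a decay rate for the metric but not for its derivatives.

## 1. Introduction

Let $(M^n,g)$ be complete and let $\Omega\subset M$ be bounded, open and smooth. For $1<p<n$ let $u_p$ be the $p$-capacitary potential of $\Omega$: it is $p$-harmonic outside $\overline\Omega$, equals $1$ on $\partial\Omega$, and tends to $0$ at infinity. Following R. Moser [Mo], put $w_p=-(p-1)\log u_p$. Let $w_1$ be the proper weak inverse mean curvature flow (IMCF) starting from $\Omega$ [HI].

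Fix an end $E$ with radial function $\rho$ and asymptotic volume ratio $\mathrm{AVR}$. The normalised capacity of $\Omega$ relative to $E$ is
$$
\mathrm C_p=\frac{e^{-h}}{(n-p)^{p-1}|\mathbb S^{n-1}|}\int_{\{w_p=h\}\cap E}|\nabla w_p|^{p-1}\qquad\text{for a.e. large }h .
$$
We study the formula
$$
w_p=(n-p)\log\rho-\log\frac{\mathrm C_p}{\mathrm{AVR}}+o(1)\qquad(\rho\to\infty).\tag{1.1}
$$
For $p>1$ it says that $u_p\sim(\mathrm C_p/\mathrm{AVR})^{1/(p-1)}\rho^{-(n-p)/(p-1)}$.

Two metrics are *$C^0$-asymptotic* if $|g-\hat g|_{\hat g}\to0$ at infinity. An end is *$C^0$-asymptotically conical* if it is $[1,\infty)\times L$, with $L$ closed and connected, and $g$ is $C^0$-asymptotic to $d\rho^2+\rho^2g_L$.

### Previous results

- For $p=2$, (1.1) holds when $\mathrm{Ric}\ge0$ and $\mathrm{AVR}>0$, by Colding–Minicozzi [CM] and Li–Tam–Wang [LTW]. The nonlinear theory in $\mathbb R^n$ goes back to Kichenassamy–Véron [KV]. Huisken–Ilmanen [HI] found the blow-down of the IMCF on asymptotically flat ends.
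- Benatti, Fogagnolo and Mazzieri [BFM1, Theorems 1.1 and 1.2] proved (1.1) for $p>1$ on $C^0$-asymptotically conical manifolds with $\mathrm{Ric}\ge-\kappa\rho^{-2}$. For $p=1$ they assume in addition that the metric converges in $C^1$, and they note that $C^0$ suffices in some cases, such as $\mathrm{Ric}\ge0$.
- For $p>1$ the same authors removed the Ricci bound on $C^1$-asymptotically flat $3$-manifolds [BFM2]. Benatti and Fogagnolo [BF] recently obtained $W^{1,q}$ asymptotics on $C^0$-asymptotically flat $3$-manifolds. They rely on a gradient estimate available for $p>1$.
- Without an asymptotic model, growth estimates for $w_p$ up to additive constants are proved in [Ho, MRS, BMRSX]. For the existence of $w_1$ see [Xu, BMRSX].
- Remainders are known for $p=2$ on asymptotically flat ends; see [MMT] and, under $C^0$ hypotheses, [YZ]. For $p\ne2$ the problem is raised in [BFM1], and the lack of a rate is noted in [HMT]. Barriers are used in [XYZ] to obtain an expansion on asymptotically flat three-dimensional half-spaces.

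### New results

**Theorem A.** *Let $n\ge2$ and $1\le p<n$. Formula (1.1) holds in each of the following cases.*

*(a) $E$ is $C^0$-asymptotically conical.*

*(b) $E=M$ has $\mathrm{Ric}\ge0$ and $\mathrm{AVR}>0$, and $\rho=d(o,\cdot)$. More generally, $g$ may be any metric $C^0$-asymptotic to such a metric.*

*For each $p_0<n$, the term $o(1)$ is uniform in $p\in[1,p_0]$ and in all $\Omega$ contained in a fixed compact set.*

Part (a) removes the curvature hypothesis from both main theorems of [BFM1], and also the $C^1$ hypothesis from the second. Part (b) extends the asymptotic formula of [CM, LTW] to every $p\in[1,n)$. In (b) the tangent cones at infinity may be singular and non-unique.

Theorem A follows from a general criterion. From now on an *end* is a triple $(E,g,\rho)$. Here $(E,g)$ is smooth, connected, complete and noncompact, with compact or empty boundary. The function $\rho\ge0$ is proper and locally Lipschitz, and $|\nabla\rho|\to1$ essentially uniformly at infinity. Fix $R_0\ge1$ with $\partial E\subset\{\rho\le R_0\}$. Write
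$$
A(r,r')=\{r<\rho<r'\},\qquad V(r)=|\{\rho<r\}|,
$$
and write $\operatorname{av}_Sf$ for the mean of $f$ over $S$.

The end is *regular of order $N>1$* if there are $\delta,C_0>0$ such that the following hold near infinity.

- **(R1)** Every ball $B=B(x,r_B)$ with $r_B\le\delta\rho(x)$ satisfies $|2B|\le C_0|B|$ and $\int_B|f-\operatorname{av}_Bf|\le C_0r_B\int_{2B}|\nabla f|$.
- **(R2)** Any two points of $\{r\le\rho\le2r\}$ are joined in $\{\rho\ge r/C_0\}$ by a curve of length at most $C_0r$.
- **(R3)** $V(\lambda r)/V(r)\to\lambda^N$ as $r\to\infty$, for every $\lambda>0$.

Conditions like (R1) and (R2) are standard; see [GS]. The number $N$ need not be the dimension. We use two further conditions.

- **(C)** The field $\rho^{1-N}\nabla\rho$ is asymptotically divergence free:
$$
\sup\Big\{\int\rho^{1-N}\langle\nabla\rho,\nabla\varphi\rangle:\ \varphi\in\mathrm{Lip}_c(A(r,2r)),\ |\nabla\varphi|\le1\Big\}=o\big(r^{1-N}V(r)\big).
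$$
- **(Ric)** $g$ is $C^0$-asymptotic to some smooth metric $\hat g$ with $\mathrm{Ric}_{\hat g}\ge-\kappa\rho^{-2}\hat g$ near infinity.

Condition (Ric) does not bound the curvature of $g$ itself.

Let $1\le p<N$ and $R\ge R_0$. A *$p$-flow on $\{\rho>R\}$* is a locally Lipschitz function $w$, tending to $+\infty$ as $\rho\to\infty$, together with a measurable vector field $\nu$ such that
$$
|\nu|\le1,\qquad\nabla w=|\nabla w|\,\nu,\qquad\operatorname{div}X=0\ \text{ weakly, where }X=e^{-w}|\nabla w|^{p-1}\nu .
$$
We use the convention $0^0=1$. Each $w_p$ is a $p$-flow (Section 2). The *flux* is $F=\int\langle X,\nabla\chi\rangle$, where $\chi$ is any Lipschitz function equal to $0$ near $\{\rho\le R\}$ and to $1$ near infinity. It is positive and independent of $\chi$. Define the error
$$
\mathcal E_w=w-\log\frac{N(N-p)^{p-1}V(\rho)}{F\rho^{p}} .
$$

**Theorem B.** *Let $(E,g,\rho)$ be regular of order $N$.*

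*(a) Assume (C). Let $I$ be a compact subset of $(1,N)$, or of $[1,N)$ if (Ric) holds. For every $\varepsilon>0$ there is $\Lambda$ such that every $p$-flow on $\{\rho>R\}$, with $p\in I$ and $R\ge R_0$, satisfies*
$$
|\mathcal E_w|\le\varepsilon\quad\text{on }\{\rho\ge\Lambda R\}.
$$
*If $p>1$, then also $\operatorname{av}_{A(r,2r)}|\rho\nabla w-(N-p)\nabla\rho|^p\to0$ as $r\to\infty$.*

*(b) Conversely, if $\mathcal E_w\to0$ at infinity for one $p\in[1,N)$ and one $p$-flow $w$, then (C) holds.*

Thus, on a regular end, the sharp asymptotic formula for one exponent implies it for all $p\in(1,N)$.

The last theorem answers the question of [BFM1] about remainders.

**Theorem C.** *Let $1<p<n$, and let $E=[1,\infty)\times L$ satisfy $|g-\hat g|_{\hat g}=O(\rho^{-\tau})$, where $\hat g=d\rho^2+\rho^2g_L$ and $\tau>0$. Let $\lambda_1$ be the first nonzero eigenvalue of $-\Delta_L$, and let $\mu>0$ solve*
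$$
(p-1)\mu^2+(n-p)\mu=\lambda_1 .
$$
*Then*
$$
u_p=\Big(\frac{\mathrm C_p}{\mathrm{AVR}}\Big)^{\frac1{p-1}}\rho^{-\frac{n-p}{p-1}}\big(1+O(\omega(\rho))\big),\qquad
\omega(\rho)=\begin{cases}\rho^{-\min(\tau,\mu)}&\text{if }\tau\ne\mu,\\ \rho^{-\mu}\log\rho&\text{if }\tau=\mu.\end{cases}
$$
*For every $(L,g_L)$, $p$ and $\tau$ there is an example in which $O(\omega)$ cannot be replaced by $o(\omega)$.*

On an asymptotically flat end, $\mu=1$ for every $p$. We claim no rate for $p=1$ or in Theorem A(b).

**Method.** The proof in [BFM1] uses pointwise gradient bounds and a strong comparison principle on a smooth limit cone. We take no limit space. Instead we use a scale-invariant integral identity, a relative of the Picone identity. It shows that a nonnegative defect has bounded sum over long ranges of scales. At a scale where the defect is small, the flux determines $w$. Using the identity again, between two such scales, shows that the defect is small at all intermediate scales.

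## 2. Preliminaries

### The functions $w_p$ are $p$-flows

For $p>1$ the function $u_p$ is $C^1$, and $X=-(p-1)^{p-1}|\nabla u_p|^{p-2}\nabla u_p$ is divergence free.

For $p=1$ the field $\nu$ is a calibration, as in [HI]. Here is a direct construction. The function $w=w_1$ minimises $f\mapsto\int(|\nabla f|+f|\nabla w|)$ under compactly supported Lipschitz variations. Let $S=\{\nabla w=0\}$, and put $\nu=\nabla w/|\nabla w|$ off $S$. Taking one-sided derivatives in the directions $\pm\varphi$ gives
$$
\Big|\int_{S^c}\langle\nu,\nabla\varphi\rangle+\int\varphi|\nabla w|\Big|\le\int_S|\nabla\varphi| .
$$
By the Hahn–Banach theorem, $\nu$ extends to $S$ with $|\nu|\le1$ and $\int(\langle\nu,\nabla\varphi\rangle+\varphi|\nabla w|)=0$. Replacing $\varphi$ by $e^{-w}\varphi$ gives $\operatorname{div}X=0$.

Now let $w$ be any $p$-flow and let $R'>R$. Let $\psi$ be Lipschitz, equal to $0$ on $(-\infty,\max_{\rho=R'}w]$ and to $1$ near $+\infty$. The choice $\chi=\psi(w)1_{\{\rho>R'\}}$ gives
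$$
F=\int_{\{\rho>R'\}}\psi'(w)\,e^{-w}|\nabla w|^p.\tag{2.1}
$$
Hence $F>0$. By the coarea formula, the flux of $w_p$ is
$$
F=(n-p)^{p-1}|\mathbb S^{n-1}|\,\mathrm C_p.\tag{2.2}
$$

### Regular ends

In Sections 2–5 the end is regular of order $N$. Fix $p_0\in(1,N)$ and let $p\in[1,p_0]$. Constants do not depend on $p$, $R$ or $w$. Since flows can be restricted, we may increase $R_0$ freely.

A ball $B(x,r_B)$ is *remote* if $\rho(x)\ge2R_0$ and $r_B\le\delta\rho(x)$. We decrease $\delta$ so that all the dilates of remote balls used below satisfy (R1) and lie in $\{\rho>\rho(x)/2\}$.

We use the following standard consequences of (R1) on remote balls [HK, BB]:

- the Sobolev inequality $(\operatorname{av}_B|f|^\gamma)^{1/\gamma}\le Cr_B\operatorname{av}_B|\nabla f|$ for $f\in\mathrm{Lip}_c(B)$, with some $\gamma>1$;
- the John–Nirenberg inequality and the maximal function theorem;
- the bound $|f(x)-f(y)|\le Cd(x,y)(\mathcal M(x)+\mathcal M(y))$ on $B$, where $\mathcal M$ is the maximal function of $|\nabla f|$ over radii at most $Cr_B$.

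**Lemma 2.1.** *There is $\Gamma>2$ with the following property, where $A^*(r)=A(r/\Gamma,\Gamma r)$. For small $\theta>0$ and large $r$, the set $\{r/2\le\rho\le2r\}$ is covered by the half-balls of a family of at most $C_\theta$ remote balls of radius $\theta r$. Their tenfold dilates lie in $A^*(r)$, and their volumes are at least $V(r)/C_\theta$. Any two are linked by a chain in the family whose consecutive members overlap in volume at least $V(r)/C_\theta$.*

*Proof.* Fix $x_0$ with $\rho(x_0)=r$. Let $S$ be the set of points joined to $x_0$ in $\{\rho\ge r/(2C_0)\}$ by a curve of length at most $C_0r$. It is connected and contains $\{r/2\le\rho\le2r\}$. Moreover $\rho\le(1+2C_0)r$ on $S$.

Take as centres a maximal $\theta r/4$-separated subset of $S$. Repeated doubling along the curves bounds the number of centres. It also shows that all balls centred in $S$ with radius comparable to $\theta r$ have comparable volumes. By (R3), these volumes are comparable to $V(r)$. The half-balls cover the connected set $S$, which gives the chains. ∎

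Chaining the Poincaré inequality gives
$$
\operatorname{av}_{A(r/2,2r)}\big|f-\operatorname{av}_{A(r/2,2r)}f\big|\le Cr\operatorname{av}_{A^*(r)}|\nabla f|.\tag{2.3}
$$

We use J. Moser's iteration in the following form.

**Lemma 2.2.** *Let $B$ be a doubling ball on which the above Sobolev inequality holds, and let $f>0$ be Lipschitz. Suppose that for some $K,b\ge1$,*
$$
\int_{\theta B}|\nabla f^q|\le\frac{Kq^b}{r_B(\theta'-\theta)^b}\int_{\theta'B}f^q\qquad\big(q\ge1,\ \tfrac12\le\theta<\theta'\le1\big).
$$
*Then $\sup_{B/2}f^\alpha\le C\operatorname{av}_Bf^\alpha$ for each $\alpha\in(0,1]$. The constant depends only on $\alpha$, $K$, $b$ and the doubling and Sobolev constants.*

*Proof.* Normalise $|B|=1$. Applying the Sobolev inequality to a cutoff of $f^q$ gives
$$
\|f\|_{L^{\gamma q}(\theta B)}^q\le Cq^b(\theta'-\theta)^{-b}\|f\|^q_{L^q(\theta'B)}.
$$
Iterating with $q=1,\gamma,\gamma^2,\dots$ gives $\sup_{\theta B}f\le C(\theta'-\theta)^{-b'}\int_{\theta'B}f$ for some $b'$. For $\alpha<1$, Young's inequality bounds the right side by
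$$
\tfrac12\sup_{\theta'B}f+C(\theta'-\theta)^{-b'/\alpha}\Big(\int_Bf^\alpha\Big)^{1/\alpha}.
$$
The usual iteration over increasing radii absorbs the first term. ∎

## 3. Estimates uniform in $p$

This section uses neither (C) nor (Ric).

**Lemma 3.1.** *Let $w$ be a $p$-flow on $\{\rho>R\}$, and let $B$ be a remote ball centred in $\{\rho\ge2R\}$. Then*

*(i) $\operatorname{av}_B|\nabla w|^p\le Cr_B^{-p}$;*

*(ii) $\sup_{B/2}e^{qw}\le C\operatorname{av}_Be^{qw}$ for $|q|\ge2$, with $C$ independent of $q$;*

*(iii) $\operatorname{osc}_{B/2}w\le C$.*

*Proof.* Let $\eta$ be a cutoff and $q\ne-1$. Test $\operatorname{div}X=0$ with $\eta^pe^{(q+1)w}$ and use Hölder's inequality:
$$
\int\eta^pe^{qw}|\nabla w|^p\le\Big(\frac p{|q+1|}\Big)^p\int e^{qw}|\nabla\eta|^p .
$$
The case $q=0$ gives (i). For $|q|\ge2$, a second use of Hölder's inequality gives
$$
\int\eta|\nabla e^{qw}|\le2p\|\nabla\eta\|_\infty\int_{\operatorname{supp}\eta}e^{qw}.
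$$
So Lemma 2.2 applies to $f=e^{qw}$ with constants independent of $q$. This proves (ii).

By (i) and (R1), $w$ has bounded mean oscillation. The John–Nirenberg inequality gives $\operatorname{av}_B\exp(2\alpha|w-\operatorname{av}_Bw|)\le C$ for some uniform $\alpha\in(0,1]$. Lemma 2.2 with $f=e^{\pm2w}$ now gives (iii). ∎

**Lemma 3.2.** *There are $C_1,\Lambda_1$ such that $|\mathcal E_w|\le C_1$ on $\{\rho\ge\Lambda_1R\}$ for every $p$-flow on $\{\rho>R\}$.*

*Proof.* Let $r_0$ be a large fixed multiple of $R$, and put $r_k=2^kr_0$. By Lemmas 2.1 and 3.1,
$$
\operatorname{osc}_{A^*(r_k)}w<C_2,\qquad\operatorname{av}_{A^*(r_k)}|\nabla w|^p\le Cr_k^{-p}.
$$
Put $\bar w_k=\operatorname{av}_{A(r_k/2,r_k)}w$ and $W_k=V(r_k)r_k^{-p}$. By (R3), $W_{k+1}\ge2^{\beta}W_k$ with $\beta=(N-p_0)/2$. Let $\chi_k$ be a radial cutoff rising from $0$ to $1$ across $A(r_k/2,r_k)$. Then
$$
F\le\int|X||\nabla\chi_k|\le Ce^{-\bar w_k}W_k.\tag{3.1}
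$$

*Claim.* If $\int_{A^*(r_k)}e^{-w}|\nabla w|^p\le\Phi$ for all $k\ge k_0$, then $e^{-\bar w_k}W_k\le C\Phi$ for all $k\ge k_0$.

Indeed, (2.3) gives $|\bar w_{k+1}-\bar w_k|^p\le C\Phi e^{\bar w_k}/W_k$. Since also $|\bar w_{k+1}-\bar w_k|\le C_2$, we get
$$
|e^{-\bar w_{k+1}/p}-e^{-\bar w_k/p}|\le C(\Phi/W_k)^{1/p}.
$$
Sum from $k$ to $\infty$, using $\bar w_k\to\infty$ and the geometric growth of $W_k$. This proves the claim.

Let $\psi_k$ rise linearly from $0$ to $1$ on $[\bar w_k-C_2,\bar w_k+C_2]$ and be constant on either side. Test $\operatorname{div}X=0$ with the compactly supported function $\chi_0(1-\psi_k(w))$. By (3.1),
$$
\int\chi_0\,\psi_k'(w)e^{-w}|\nabla w|^p\le Ce^{-\bar w_0}W_0 .
$$
So the claim applies for $2^k\ge\Gamma$ with $\Phi=Ce^{-\bar w_0}W_0$. It gives $\bar w_k\ge\bar w_0+\beta k\log2-C$.

Hence there is a uniform $k_1$ such that $\psi_k$ is admissible in (2.1), with $R'=r_0$, for all $k\ge k_1$. The claim now applies with $\Phi=2C_2F$ and gives $e^{-\bar w_k}W_k\le CF$ for $k\ge k_1$. Together with (3.1) and the oscillation bound, this proves the lemma. ∎

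## 4. The comparison field

Given a sequence $r_j\to\infty$, put
$$
t=\log(\rho/r_j),\qquad D=\rho\nabla,\qquad dm=\frac{(\rho/r_j)^{-N}}{NV(r_j)}\,d\mathrm{vol}.
$$
We usually omit the index $j$. Note that $Dt=\nabla\rho$. A *slab* is a set $\{\alpha<t<\beta\}$ with $\alpha,\beta$ finite and independent of $j$. In Sections 4–6, $L^q$ norms refer to $m$. By (R3),
$$
\int\eta(t)\,dm\to\int_{\mathbb R}\eta\qquad(\eta\in C_c(\mathbb R)).\tag{4.1}
$$

**Lemma 4.1.** *Assume (C), and let $q>1$. Let $\varphi_j$ be Lipschitz and supported in a slab, with $\|\varphi_j\|_\infty+\|D\varphi_j\|_q\le C$. Then $\int\langle Dt,D\varphi_j\rangle\,dm\to0$.*

*Proof.* We use Lipschitz truncation, in the manner of Acerbi and Fusco. By Lemma 2.1 and a partition of unity, we may assume that $\varphi_j$ is supported in a ball $B$ of radius $\theta r_j$, with $\theta$ small and fixed.

Let $\mathcal M$ be the maximal function of $|D\varphi_j|$, and fix $\lambda\ge1$. On $2B\cap\{\mathcal M\le\lambda\}$ the function $\varphi_j$ is $C\lambda/r_j$-Lipschitz. The rest of $2B$ has $m$-measure at most $C\lambda^{-q}$. Extend $\varphi_j$ from the former set, keeping its Lipschitz and supremum bounds. Multiply the extension by a cutoff equal to $1$ on $B$ and supported in $2B$.

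The result $\tilde\varphi_j$ satisfies $|D\tilde\varphi_j|\le C\lambda$ and $m\{\tilde\varphi_j\ne\varphi_j\}\le C\lambda^{-q}$. Hence $\|D\varphi_j-D\tilde\varphi_j\|_1\le C\lambda^{1-q}$. By (C), $\int\langle Dt,D\tilde\varphi_j\rangle\,dm\to0$. Let $j\to\infty$ and then $\lambda\to\infty$. ∎

To reach $p=1$ we need a smoother substitute for $\nabla\rho$. Let $B$ be a remote ball, with centre $x$, for a metric with $\mathrm{Ric}\ge-\kappa\rho^{-2}$. We recall three standard estimates:
$$
\sup_B|\zeta|\le Cr_B^2\|\Delta\zeta\|_\infty\qquad(\zeta\in W_0^{1,2}(B)),\tag{4.2}
$$
$$
f(x)\le C\operatorname{av}_Bf_++Cr_B^2\|(\Delta f)_-\|_\infty,\tag{4.3}
$$
$$
\sup_{B/2}|\nabla\zeta|+r_B\big(\operatorname{av}_{B/2}|\nabla^2\zeta|^2\big)^{1/2}\le C\big(r_B^{-1}\operatorname{osc}_B\zeta+r_B\|\Delta\zeta\|_\infty\big).\tag{4.4}
$$
Estimate (4.2) is Stampacchia's consequence of the Sobolev inequality. Estimate (4.3) follows from (4.2) and the mean value inequality for subharmonic functions [LS].

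For the gradient bound in (4.4), let $\zeta_i$ be the harmonic replacement of $\zeta$ in $2^{-i}B$. By (4.2), $|\zeta-\zeta_i|\le C4^{-i}r_B^2\|\Delta\zeta\|_\infty$. Apply the Cheng–Yau estimate [CY] to $\zeta_0$ and to the differences $\zeta_{i+1}-\zeta_i$. This bounds $|\nabla\zeta_i|$ on $2^{-i-1}B$ uniformly in $i$, and hence bounds $|\nabla\zeta|(x)$. The same argument applies at each point of $B/2$. The Hessian bound then follows by integrating Bochner's formula against the square of a Lipschitz cutoff.

The next lemma uses harmonic replacement of a radial function, as in Cheeger–Colding [CC]. The mean value argument for the sharp gradient bound is in the spirit of Cheeger–Naber [CN].

**Lemma 4.2.** *Assume (C) and (Ric). Near infinity there is a locally Lipschitz vector field $Z$ such that, as $r\to\infty$,*

*(i) $\sup_{A(r,2r)}|Z|\le1+o(1)$ and $\operatorname{av}_{A(r,2r)}|Z-\nabla\rho|^2\to0$;*

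*(ii) $r^N\operatorname{av}_{A(r,2r)}|\operatorname{div}_{\hat g}(\rho^{1-N}Z)|\to0$;*

*(iii) $r^2\operatorname{av}_{A(r,2r)}|\hat\nabla Z|^2\le C$.*

*Proof.* Conditions (R2), (R3) and (C) are unchanged when $g$ is replaced by a $C^0$-asymptotic metric. So are the three conclusions. Moreover $\hat g$ satisfies (R1), by the Bishop–Gromov inequality and Buser's inequality [Bu]. We may therefore assume $g=\hat g$.

Let $H'(\rho)=\rho^{1-N}$. For $r=2^k$, let $h_k$ be harmonic on $A(r/8,8r)$ with $h_k-H(\rho)\in W^{1,2}_0$. By the maximum and Dirichlet principles, $\varphi_k=r^{N-2}(h_k-H(\rho))$ satisfies $\|\varphi_k\|_\infty+\|D\varphi_k\|_2\le C$. Lemma 4.1 extends to such functions by density. It gives
$$
\int|\nabla h_k-\nabla H(\rho)|^2=-\int\langle\nabla H(\rho),\nabla h_k-\nabla H(\rho)\rangle=o\big(r^{2-2N}V(r)\big).\tag{4.5}
$$

By (4.4), on $A(r/4,4r)$ we have $|\nabla h_k|\le Cr^{1-N}$ and $\operatorname{av}|\nabla^2h_k|^2\le Cr^{-2N}$. By Bochner's formula, $f=r^{2N-2}|\nabla h_k|^2$ satisfies $\Delta f\ge-Cr^{-2}$ there.

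Let $x\in A(r/2,2r)$, $B=B(x,\theta r)$ and $\lambda=\sup_B(\rho/r)^{2-2N}$. By (4.3),
$$
f(x)-\lambda\le C\operatorname{av}_B(f-\lambda)_++C\theta^2 .
$$
For fixed $\theta$ the mean tends to $0$ uniformly in $x$, by (4.5) and Lemma 2.1. Letting $\theta\to0$ gives $\rho^{N-1}|\nabla h_k|\le1+o(1)$ on $A(r/2,2r)$.

Take a partition of unity $\{\chi_k\}$ subordinate to the intervals $(2^{k-1},2^{k+1})$, with $|\chi_k'|\le C2^{-k}$. Put
$$
Z=\rho^{N-1}\sum_k\chi_k(\rho)\nabla h_k.
$$
The estimates above give (i) and (iii). Since $\sum_k\chi_k'=0$,
$$
\operatorname{div}(\rho^{1-N}Z)=\sum_k\chi_k'(\rho)\langle\nabla\rho,\nabla h_k-\nabla H(\rho)\rangle,
$$
and (ii) follows from (4.5). ∎

Now assume the hypotheses of Theorem B(a), with $I\subset[1,p_0]$. If $1\notin I$, put $Z=\nabla\rho$. If $1\in I$, take $Z$ from Lemma 4.2. In both cases, on every slab,
$$
|Z|\le1+o(1),\qquad\|Z-Dt\|_q\to0\quad\text{for all }q<\infty.\tag{4.6}
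$$
Moreover, if $p_j\in I$ and the $\varphi_j$ are Lipschitz and supported in a slab, then
$$
\|\varphi_j\|_\infty+\|D\varphi_j\|_{p_j}\le C\quad\Longrightarrow\quad\int\langle Z,D\varphi_j\rangle\,dm\to0.\tag{4.7}
$$
If $1\notin I$, this is Lemma 4.1 with $q=\min I$. If $1\in I$, replace $d\mathrm{vol}_g$ by $d\mathrm{vol}_{\hat g}$, at the cost of $o(1)\|D\varphi_j\|_1$. Then integrate by parts and use Lemma 4.2(ii).

## 5. Proof of Theorem B

For a $p$-flow put
$$
c=N-p,\qquad s=|Dw|,\qquad a=s^{p-1}\nu .
$$
Define the *defect*
$$
\mathcal D=(s^{p-1}-c^{p-1})(s-c)+\tfrac12\big(cs^{p-1}+c^{p-1}s\big)|\nu-Z|^2 .
$$
Both terms are nonnegative, and $\mathcal D$ does not depend on a choice of scale.

Consider $p_j$-flows $w_j$ on $\{\rho>R_j\}$ and radii $r_j$ with $r_j/R_j\to\infty$. Put
$$
v=w-ct-\log\frac{Nc^{p-1}V(r_j)}{Fr_j^p},\qquad\text{so that}\quad Dv=s\nu-cDt .
$$
By (R3), $v-\mathcal E_w\to0$ uniformly on slabs. By Section 3, on each slab of width one we have, for large $j$,
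$$
|v|\le C,\qquad\int s^p\,dm\le C,\tag{5.1}
$$
with $C$ independent of the slab. In particular $a$ is bounded in $L^{p_0/(p_0-1)}$ on slabs. The equation and the definition of the flux become
$$
\int e^{-v}\langle a,D\varphi\rangle\,dm=0,\qquad\int e^{-v}\langle a,D\chi\rangle\,dm=c^{p-1}.\tag{5.2}
$$
Here $\varphi$ is supported in a slab, and $\chi$ passes from $0$ to $1$ across a slab.

### Small defect implies small error

**Lemma 5.1.** *Under the hypotheses of Theorem B(a), for every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. If $w$ is a $p$-flow on $\{\rho>R\}$ with $p\in I$, if $r\ge R/\varepsilon'$, and if $\operatorname{av}_{A^*(r)}\mathcal D\le\varepsilon'$, then $|\mathcal E_w|\le\varepsilon$ on $\{\rho=r\}$.*

*Proof.* Take a sequence as above with $p_j\to p_\infty\in I$ and $\mathcal D\to0$ in $L^1(A^*)$, where $A^*=A^*(r_j)$. It suffices to show that $v(x_j)\to0$ whenever $\rho(x_j)=r_j$.

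*Step 1: consequences of small defect.* By the Cauchy–Schwarz inequality and (5.1), $(s+s^{p-1})|\nu-Z|\to0$ in $L^1(A^*)$. Separating the cases $|s-c|\le\theta$ and $|s-c|>\theta$ gives, for small $\theta$,
$$
|s^{p-1}-c^{p-1}|\le C\theta+\mathcal D/\theta.
$$
With (4.6), we obtain
$$
a-c^{p-1}Z\to0,\qquad Dv-(s-c)Z\to0\qquad\text{in }L^1(A^*).\tag{5.3}
$$

*Step 2: there are bounded constants $k_j$ with $v-k_j\to0$ in $L^1(A(r_j/2,2r_j))$.*

If $p_\infty>1$, then $|s-c|\le\theta+C_\theta\mathcal D$ for large $j$. So $Dv\to0$ in $L^1(A^*)$, and (2.3) applies.

Suppose $p_\infty=1$. Then (Ric) holds and $Z$ comes from Lemma 4.2. The defect no longer controls $s-c$, so we control the derivative along $Z$ weakly.

Put $f=e^{-v}$. Since $|\nu|=1$ where $s>0$, we have $s\,|1-|Z||\le s|\nu-Z|$. Hence $(s-c)(1-|Z|^2)\to0$ in $L^1(A^*)$, and (5.3) gives
$$
Df-\langle Df,Z\rangle Z\to0\quad\text{in }L^1(A^*).\tag{5.4}
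$$
For $p\le3/2$ the field $a$ is bounded in $L^3$. So the first convergence in (5.3) also holds in $L^2$.

Let $\varphi=\varphi_j$ be supported in $A^*$, with $\|\varphi\|_\infty+\|D\varphi\|_2\le C$. By (5.2) and (4.7),
$$
\int\varphi\langle Df,Z\rangle\,dm=\int\langle Z,D(f\varphi)\rangle\,dm+\int f\langle c^{1-p}a-Z,D\varphi\rangle\,dm\to0.\tag{5.5}
$$

Rescale lengths so that $r_j=1$, keeping the lengths of $Z$ and $\nu$ unchanged. Let $\hat m$ be the multiple of the $\hat g$-volume for which $d\hat m=(1+o(1))\rho^N dm$. Let $B$ be a ball from Lemma 2.1, with $\theta$ fixed. Let $B_i$ be the concentric $\hat g$-ball of radius $i\theta$. For large $j$ we have $B\subset B_2\subset B_5\subset A^*$.

Fix $\lambda>0$ and solve
$$
\zeta-\lambda\hat\Delta\zeta=f,\qquad\zeta\in W_0^{1,2}(B_5).
$$
By the maximum principle, $|\zeta|\le C$ and $|\hat\Delta\zeta|\le C/\lambda$. By (4.4), $\hat\nabla\zeta$ is bounded in $L^\infty(B_4)$ and $\hat\nabla^2\zeta$ is bounded in $L^2(B_4)$, uniformly in $j$.

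Let $\eta$ be a uniformly Lipschitz cutoff supported in $B_4$. By Lemma 4.2(iii), the function $\varphi=\eta^2\rho^{N-1}d\zeta(Z)$ is admissible in (5.5). Since $Df$ is bounded in $L^1$, (5.4) and (5.5) give
$$
\int\eta^2\hat g(df,d\zeta)\,d\hat m=\int\eta^2\rho^{N-1}d\zeta(Df)\,dm+o(1)=\int\varphi\langle Df,Z\rangle\,dm+o(1)\to0 .
$$
Now test $-\lambda\hat\Delta\zeta=f-\zeta$ with $\eta^2(f-\zeta)$. The last display and Young's inequality give
$$
\frac1\lambda\int\eta^2(f-\zeta)^2d\hat m+\frac12\int\eta^2|\hat\nabla\zeta|^2d\hat m\le2\int|\hat\nabla\eta|^2(f-\zeta)^2d\hat m+o(1).
$$

We use this twice. First take $\eta=1$ on $B_3$, to get $\int_{B_3}(f-\zeta)^2d\hat m\le C\lambda+o(1)$. Then take $\eta$ supported in $B_3$ and equal to $1$ on $B_2$, to get $\int_{B_2}|\hat\nabla\zeta|^2d\hat m\le C\lambda+o(1)$. Here $C$ does not depend on $\lambda$. Buser's inequality on $B_2$ now gives
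$$
\limsup_{j\to\infty}\ \inf_{k\in\mathbb R}\int_{B}|f-k|\,dm\le C\sqrt\lambda .
$$
Let $\lambda\to0$, and use the chains of Lemma 2.1 to match the constants on different balls. Since $v=-\log f$ is bounded, Step 2 follows.

*Step 3: $k_j\to0$.* In (5.2) take $\chi=\chi(t)$ smooth, with $\chi'$ supported in $|t|<\log2$. By (5.3), (4.6), (4.1) and Step 2,
$$
c^{p-1}=\int\chi'(t)e^{-v}\langle a,Dt\rangle\,dm=c^{p-1}e^{-k_j}+o(1).
$$

*Step 4: pointwise convergence.* Let $B=B(x_j,\theta r_j)$. On $B$ we have $|t|\le C\theta$, the functions $v$ are bounded, and $\operatorname{av}_B|v|\to0$. For fixed $q$ with $|q|\ge2$, Lemma 3.1(ii) gives
$$
e^{qv(x_j)}\le C\operatorname{av}_Be^{q(v+ct)}\le Ce^{C|q|\theta}(1+o(1)).
$$
Using both signs of $q$, we get $\limsup|v(x_j)|\le C/|q|+C\theta$. Let $|q|\to\infty$ and $\theta\to0$. ∎

### Proof of Theorem B(a)

Take any sequence with $p_j\in I$ and $r_j/R_j\to\infty$. It suffices to show that $\sup_{\rho=r_j}|v|\to0$ along a subsequence.

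Direct expansion gives
$$
\langle a-c^{p-1}Z,\,s\nu-cZ\rangle=(s^{p-1}-c^{p-1})(s-c)+(cs^{p-1}+c^{p-1}s)(1-\langle\nu,Z\rangle)-c^p(1-|Z|^2).
$$
By (4.6), $1-\langle\nu,Z\rangle\ge\frac12|\nu-Z|^2-o(1)$ uniformly on slabs. Let $\eta=\eta(t)\ge0$ be Lipschitz with compact support. Then (4.6) and (5.1) give
$$
\int\eta\,\mathcal D\,dm\le\int\eta\langle a-c^{p-1}Z,Dv\rangle\,dm+o(1).
$$

Use $\varphi=\eta(e^v-1)$ in (5.2), and $\varphi=\eta v$ in (4.7):
$$
\int\eta\langle a,Dv\rangle\,dm=-\int\eta'(1-e^{-v})\langle a,Dt\rangle\,dm,
$$
$$
\int\eta\langle Z,Dv\rangle\,dm=-\int\eta'v\langle Z,Dt\rangle\,dm+o(1).
$$
Therefore
$$
\int\eta\,\mathcal D\,dm\le C\int|\eta'|\,|v|\,(1+s^{p-1})\,dm+o(1),\tag{5.6}
$$
with $C$ independent of $\eta$.

Pass to a subsequence along which the limits
$$
d_k=\lim_j\int_{\{k\le t<k+1\}}\mathcal D\,dm,\qquad M_k=\lim_j\Big(\sup_{\{k\le t\le k+1\}}|v|\Big)
$$
exist for all $k\in\mathbb Z$. In (5.6), let $\eta$ rise linearly from $0$ to $1$ on $[k,k+1]$ and fall linearly to $0$ on $[l,l+1]$. This gives
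$$
\sum_{k<i<l}d_i\le C(M_k+M_l),\tag{5.7}
$$
with $C$ independent of $k$ and $l$.

By Lemma 3.2, $M_k\le C_1$ for all $k$. Hence $\sum_{i\in\mathbb Z}d_i<\infty$.

For $\log(r/r_j)\in[k,k+1]$ we have
$$
\operatorname{av}_{A^*(r)}\mathcal D\le C\sum_{|i-k|\le2+\log\Gamma}d_i+o(1),
$$
uniformly in $r$, with $C$ independent of $k$. Lemma 5.1 therefore shows that $M_k\to0$ as $k\to\pm\infty$. Now (5.7) forces $d_i=0$ for every $i$. A second use of Lemma 5.1 gives $M_0=0$, as required.

We have also shown that $\operatorname{av}_{A(r,2r)}\mathcal D\to0$. For fixed $p>1$ and any $\varepsilon>0$ we have $|s\nu-cZ|^p\le\varepsilon+C_\varepsilon\mathcal D$. For $s\le2c$ this follows by compactness, and for $s\ge2c$ it follows from $\mathcal D\ge s^p/C$. With (4.6), this proves the gradient statement. ∎

### Proof of Theorem B(b)

Fix the flow $w$ and let $r_j\to\infty$ be arbitrary. By hypothesis, $v\to0$ uniformly on slabs. Take $0\le\eta\in C_c(\mathbb R)$, positive on $[0,\log2]$, with $\int\eta=1$. Let $\chi$ be its primitive vanishing at $-\infty$.

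Use $\chi(t)$ and $\chi(t+v/c)$ in the flux identity (5.2), extending the latter by $0$ and $1$ outside a large slab. This gives
$$
\int\eta(t)\langle a,Dt\rangle\,dm\to c^{p-1},\qquad\int\eta(t)s^p\,dm\to c^p .
$$
By Young's inequality, $\Psi(s)=\frac{p-1}ps^p+\frac1pc^p-cs^{p-1}$ is nonnegative. The two limits and (4.1) give
$$
\int\eta\big[\Psi(s)+cs^{p-1}(1-\langle\nu,Dt\rangle)\big]dm\to0 .
$$
Since $1-\langle\nu,Dt\rangle\ge\frac12|\nu-Dt|^2-o(1)$, both $\Psi(s)$ and $s^{p-1}|\nu-Dt|^2$ tend to $0$ in $L^1(A(r_j,2r_j))$.

We also have $|s^{p-1}-c^{p-1}|\le\varepsilon+C_\varepsilon\Psi(s)$. For $p=1$ the left side is zero. For $p>1$ the function $\Psi$ vanishes only at $c$ and grows like $s^p$.

Hence $e^{-v}a-c^{p-1}Dt\to0$ in $L^1(A(r_j,2r_j))$. By (5.2), $\int\langle Dt,D\varphi\rangle\,dm\to0$ uniformly over all $\varphi\in\mathrm{Lip}_c(A(r_j,2r_j))$ with $|D\varphi|\le2$. This is (C). ∎

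## 6. Proof of Theorem A

Condition (Ric) implies (R1), by the inequalities of Bishop–Gromov and Buser for $\hat g$. Conditions (R2), (R3), (C) and (Ric) are unchanged on passing to a $C^0$-asymptotic metric. So it suffices to check these four conditions, with $N=n$, for the reference metric.

**Case (a).** A cone over a closed manifold has curvature $O(\rho^{-2})$, and $\operatorname{div}(\rho^{1-n}\nabla\rho)=0$ on it. Condition (R3) is clear, and (R2) holds because $L$ is connected.

**Case (b).** Conditions (Ric) and (R3) are immediate.

For (R2), take $x,y\in\{r\le\rho\le2r\}$, and let $B_x,B_y$ be the balls of radius $r/4$ about them. The segment inequality [CC, Theorem 2.11] gives
$$
\int_{B_x\times B_y}\Big(\int_{\gamma_{x'y'}}f\Big)dx'dy'\le Cr^{n+1}\int_Mf\qquad(f\ge0),
$$
where $\gamma_{x'y'}$ is a minimising geodesic. Take $f=1_{B(o,2\theta r)}$ with $\theta$ small. If $\gamma_{x'y'}$ meets $B(o,\theta r)$, the inner integral is at least $\theta r$. So such pairs have measure at most $C\theta^{n-1}r^{2n}$.

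On the other hand, $|B_x||B_y|\ge\mathrm{AVR}^2r^{2n}/C$. For a small fixed $\theta$, some $\gamma_{x'y'}$ therefore avoids $B(o,\theta r)$. Joining $x$ to $x'$ and $y'$ to $y$ proves (R2).

For (C), Laplacian comparison shows that $T(\varphi)=\int\langle Dt,D\varphi\rangle\,dm$ is nonnegative when $\varphi\ge0$. Let $\varphi\in\mathrm{Lip}_c(A(r_j,2r_j))$ with $|D\varphi|\le2$. Integrating along a geodesic to $o$ gives $|\varphi|\le2$. Choose $0\le\eta\in C_c^1(\mathbb R)$ equal to $1$ on $[0,\log2]$. By (4.1),
$$
|T(\varphi)|\le2T(\eta(t))=2\int\eta'(t)\,dm\to2\int_{\mathbb R}\eta'=0 .
$$
This is (C).

In both cases $nV(r)\sim\mathrm{AVR}\,|\mathbb S^{n-1}|r^n$. Theorem B(a) with $I=[1,p_0]$ and (2.2) now give (1.1), with the stated uniformity. ∎

**Collapsed ends.** Let $P$ be closed and connected, and let $\dim L\ge1$. The argument of case (a) applies to every end $C^0$-asymptotic to $d\rho^2+\rho^2g_L+g_P$, with $N=\dim L+1$. So Theorem B(a) holds there for all $p\in[1,N)$.

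**Condition (C) is not automatic.** Let $\phi$ be a nonzero smooth function on $\mathbb S^{n-1}$ with mean zero and $|\phi|<1$. Consider
$$
g=d\rho^2+\rho^2(1+\phi\sin\log\rho)^{2/(n-1)}g_{\mathbb S^{n-1}} .
$$
This end is regular of order $n$ and has curvature $O(\rho^{-2})$. Its coordinate spheres have exactly Euclidean area. However, it is self-similar under $\rho\mapsto e^{2\pi}\rho$, and $\operatorname{div}(\rho^{1-n}\nabla\rho)\not\equiv0$. So (C) fails. By Theorem B(b), (1.1) fails for every $p$ and every $\Omega$.

## 7. Proof of Theorem C

In this section $p>1$ is fixed, and constants may depend on the solution. Put $c=n-p$, $t=\log\rho$ and
$$
v=w_p-ct-\log(c^{p-1}|L|/F).
$$
Since $\mathrm{AVR}=|L|/|\mathbb S^{n-1}|$, Theorem A shows that $M_k=\sup_{t\ge k}|v|$ decreases to $0$. We must prove $M_k=O(\omega(e^k))$.

All operators and integrals now refer to the cylinder metric $dt^2+g_L$. The metric $\rho^{-2}g$ differs from it by $O(e^{-\tau t})$. The equation therefore becomes
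$$
\operatorname{div}(e^{-v}\mathbf a)=0,\qquad\big|\mathbf a-|\xi|^{p-2}\xi\big|\le Ce^{-\tau t}|\xi|^{p-1},\qquad\xi=c\,\partial_t+\nabla v.\tag{7.1}
$$
The flux of $e^{-v}\mathbf a$ through almost every slice $\{t\}\times L$ is $c^{p-1}|L|$.

Put
$$
\sigma=|\nabla v|,\qquad G(\sigma)=\sigma^2(1+\sigma)^{p-2},\qquad P=\max(p,2),\qquad\mathbf b=\mathbf a-c^{p-1}\partial_t .
$$
The function $G(\sigma)/\sigma$ is increasing. We will use
$$
\lambda\,G(\sigma)/\sigma\le G(\sigma)+G(\lambda),\qquad G(K\lambda)\le K^PG(\lambda)\qquad(\lambda\ge0,\ K\ge1).\tag{7.2}
$$

Let $Q_k=[k,k+1]\times L$, $Q_k'=[k-1,k+2]\times L$ and $\varepsilon=e^{-\tau k}$. For large $k$, the standard inequalities for the map $\xi\mapsto|\xi|^{p-2}\xi$ give, on $Q_k'$,
$$
\langle\mathbf b,\nabla v\rangle\ge G(\sigma)/C-C\varepsilon^2,\qquad|\mathbf b|\le C\big(G(\sigma)/\sigma+\varepsilon\big).\tag{7.3}
$$
In the first inequality, the error $C\varepsilon(1+\sigma)^{p-1}\sigma$ is handled by Young's inequality when $\sigma\le1$, and is absorbed when $\sigma\ge1$.

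### Step 1: local nonlinear estimates

Let $0\le\eta\le1$ be a cutoff supported in $Q_k'$. Let $\ell=1+\|\nabla\eta\|_\infty$ and $|q|\ge2$. Test (7.1) with $\eta^Pe^{(q+1)v}$, and integrate the term containing $c^{p-1}v_t$ by parts:
$$
(q+1)\int\eta^Pe^{qv}\langle\mathbf b,\nabla v\rangle=\frac{c^{p-1}}q\int e^{qv}\partial_t\eta^P-\int e^{qv}\langle\mathbf b,\nabla\eta^P\rangle .
$$
For $0<\theta\le1$, (7.2) with $\lambda=\ell/(\theta|q|\eta)$ gives
$$
\frac{\ell}{|q|}\,\eta^{P-1}\frac{G(\sigma)}\sigma\le\theta\eta^PG(\sigma)+C_\theta\ell^Pq^{-2}.
$$
Divide the identity by $q+1$, use (7.3), and absorb. We obtain
$$
\int\eta^Pe^{qv}G(\sigma)\le C\ell^P(q^{-2}+\varepsilon^2)\int_{\operatorname{supp}\eta}e^{qv}.\tag{7.4}
$$
The choice $1/q=M_{k-1}+\varepsilon$ gives
$$
\int_{Q_k}G(\sigma)\le C(M_{k-1}^2+\varepsilon^2).\tag{7.5}
$$

Next put $\lambda=|q|^{-1}+\varepsilon\le1$. Since $\sigma\le\lambda+CG(\sigma)/\lambda$, (7.4) gives
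$$
\int\eta^P|\nabla e^{qv}|\le C\ell^P(1+|q|\varepsilon)\int_{\operatorname{supp}\eta}e^{qv}.
$$
If $2\le|q|\le1/\varepsilon$, Lemma 2.2 therefore applies to $f=e^{qv}$ on small balls of the cylinder, with uniform constants. Thus $\sup_{Q_k}e^{qv}\le C\int_{Q'_k}e^{qv}$.

Given $K\ge1$, choose
$$
|q|=K/M,\qquad M=M_{k-1}+K\varepsilon+Ke^K\|v\|_{L^1(Q_k')} .
$$
This is admissible for large $k$. On $Q_k'$ we have $e^{qv}\le1+e^K|qv|$, so $\int_{Q_k'}e^{qv}\le|Q_k'|+1$. Using both signs of $q$ gives $\sup_{Q_k}|v|\le CM/K$, with $C$ independent of $K$. Fixing $K$ large, we conclude that
$$
\sup_{Q_k}|v|\le\tfrac12e^{-\mu}M_{k-1}+Ce^{-\tau k}+C\|v\|_{L^1(Q'_k)}\qquad(k\ge k_0).\tag{7.6}
$$

### Step 2: the linearised equation

Define a vector field $\mathbf R$ by
$$
c^{2-p}e^{-v}\mathbf a=\big(c+(p-1)v_t-cv\big)\partial_t+\nabla_Lv-\mathbf R .
$$
Then (7.1) reads
$$
\mathcal Lv:=(p-1)v_{tt}-cv_t+\Delta_Lv=\operatorname{div}\mathbf R.\tag{7.7}
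$$

The first-order Taylor remainder of $|\xi|^{p-2}\xi$ at $c\,\partial_t$ is $O(\sigma^2)$ for $\sigma\le c/2$ and $O(\sigma^p)$ for $\sigma\ge c/2$. So it is $O(G(\sigma))$. The cross term $|v||\mathbf b|$ is controlled by (7.2) and (7.3). Hence $|\mathbf R|\le C(e^{-\tau t}+v^2+G(\sigma))$, and (7.5) gives
$$
\|\mathbf R\|_{L^1(Q_k)}\le Cb_k,\qquad b_k:=e^{-\tau k}+M_{k-1}^2 .
$$

Put $\Sigma_k=\sum_{i=k_0}^ke^{-\mu(k-i)}b_i$. Since $b_k$ is positive and decreasing,
$$
b_k+e^{-\mu k}\le C\Sigma_k,\qquad\Sigma_{k-1}\le e^\mu\Sigma_k,\qquad\Sigma_l\le C\Sigma_k\quad(l\ge k).\tag{7.8}
$$
We claim that
$$
\|v\|_{L^1(Q_k)}\le C\Sigma_k\qquad(k>k_0).\tag{7.9}
$$

Let a bar denote the mean over a slice. The flux condition says that $(p-1)\bar v'-c\bar v=\overline{\langle\mathbf R,\partial_t\rangle}$. Since $\bar v$ is bounded, we may integrate from $+\infty$. On $[k,k+1]$ this gives
$$
|\bar v|\le C\sum_{i\ge k}e^{-c(i-k)/(p-1)}b_i\le Cb_k .
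$$

For $v-\bar v$ we use duality. Let $\psi$ be $1_{Q_k}\operatorname{sgn}(v-\bar v)$ minus its slice mean. Then $|\psi|\le2$ and $\int v\psi=\|v-\bar v\|_{L^1(Q_k)}$. By the Lax–Milgram theorem there is $\phi\in W^{1,2}(\mathbb R\times L)$, with zero slice means and norm at most $C$, such that
$$
(p-1)\phi_{tt}+c\phi_t+\Delta_L\phi=\psi .
$$

Outside $Q_k$, expand $\phi$ in eigenfunctions of $-\Delta_L$. Only eigenvalues $\lambda_i\ge\lambda_1$ occur. The exponents solve $(p-1)\alpha^2+c\alpha=\lambda_i$, so they satisfy $|\alpha|\ge\mu$. Hence $\|\phi(t,\cdot)\|_{L^2(L)}\le Ce^{-\mu|t-k|}$. Interior $W^{2,q}$ estimates then give
$$
|\phi|+|\nabla\phi|\le Ce^{-\mu|t-k|}.
$$

Test (7.7) with $\chi(t)\phi$, where $\chi$ rises smoothly from $0$ to $1$ on $[k_0,k_0+1]$. The decay of $\phi$ justifies this, and we get
$$
\|v-\bar v\|_{L^1(Q_k)}\le Ce^{-\mu k}+C\sum_{i\ge k_0}e^{-\mu|i-k|}b_i\le C\Sigma_k .
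$$
This proves (7.9).

### Step 3: iteration

Insert (7.9) in (7.6), take the supremum over all indices $l\ge k$, and use (7.8):
$$
M_k\le\tfrac12e^{-\mu}M_{k-1}+C\Sigma_k .
$$
So $M_k/\Sigma_k\le\frac12M_{k-1}/\Sigma_{k-1}+C$, and hence $M_k\le C\Sigma_k$. Consequently
$$
\Sigma_k=e^{-\mu}\Sigma_{k-1}+b_k\le e^{-\mu}(1+CM_{k-1})\Sigma_{k-1}+e^{-\tau k}.
$$
Since $M_k\to0$, this inequality shows that $\Sigma_k$, and hence $M_k$, decays at some exponential rate. Thus $\prod_k(1+CM_k)<\infty$. Using the inequality again gives
$$
M_k\le C\Sigma_k\le C\sum_{i=k_0}^ke^{-\mu(k-i)-\tau i}\le C\omega(e^k).
$$
This is the required estimate.

### Step 4: sharpness

Let $\phi_1$ be an eigenfunction for $\lambda_1$. Take $g=e^{2\Theta/c}\hat g$, where $\Theta=e^{-\tau t}\phi_1$ if $\tau\le\mu$, and $\Theta=0$ if $\tau>\mu$. For $w=ct+v$, the equation is $\operatorname{div}(e^{\Theta-v}|\xi|^{p-2}\xi)=0$. It has the form
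$$
\mathcal Lv+c\,\Theta_t=\mathcal Q(\nabla v,\nabla^2v,\nabla\Theta),
$$
where $\mathcal Q$ is smooth near the origin and vanishes there to second order.

The linear equation $\mathcal Lv_0+c\,\Theta_t=0$ has a solution $v_0$ that is a nonzero multiple of
$$
e^{-\tau t}\phi_1\quad(\tau<\mu),\qquad te^{-\mu t}\phi_1\quad(\tau=\mu),\qquad e^{-\mu t}\phi_1\quad(\tau>\mu).
$$
Let $\tau'=\min(\tau,\mu)$. Choose $\beta\in(\tau',2\tau')$ such that $(p-1)\beta^2+c\beta$ is not an eigenvalue of $-\Delta_L$. All indicial roots of $\mathcal L$ are real, and $-\beta$ is not one of them. By [MP], the map
$$
\mathcal L:e^{-\beta t}C^{2,1/2}(\mathbb R\times L)\to e^{-\beta t}C^{0,1/2}(\mathbb R\times L)
$$
is therefore an isomorphism.

Let $\chi$ rise smoothly from $0$ to $1$ on $[0,1]$. On the unit ball of the first space, consider
$$
z\mapsto\mathcal L^{-1}\Big(\chi(t-T)\,\mathcal Q\big(\nabla(v_0+z),\nabla^2(v_0+z),\nabla\Theta\big)\Big).
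$$
Its values have norm $O(T^2e^{(\beta-2\tau')T})$, and its Lipschitz constant is $O(Te^{-\tau'T})$. For large $T$ it has a fixed point $z$.

Then $w=ct+v_0+z$ solves the equation for large $t$, and $w_t>0$ there. So $e^{-w/(p-1)}$ is a multiple of the capacitary potential of the region bounded by a high level set of $w$. Doubling the end gives an example without boundary. Since $z=O(e^{-\beta t})$ with $\beta>\tau'$, the error $v_0+z$ is not $o(\omega)$. ∎

## References

- **[BF]** L. Benatti, M. Fogagnolo, *An isoperimetric characterization of a new ADM-like mass for $C^0$-asymptotically flat manifolds*, arXiv:2608.27103.
- **[BFM1]** L. Benatti, M. Fogagnolo, L. Mazzieri, *The asymptotic behaviour of $p$-capacitary potentials in asymptotically conical manifolds*, Math. Ann. 388 (2024); arXiv:2207.08607.
- **[BFM2]** L. Benatti, M. Fogagnolo, L. Mazzieri, *Nonlinear isocapacitary concepts of mass in 3-manifolds with nonnegative scalar curvature*, SIGMA 19 (2023), 091.
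- **[BMRSX]** L. Benatti, L. Mari, M. Rigoli, A. G. Setti, K. Xu, *Proper solutions of the $1/H$-flow and the Green kernel of the $p$-Laplacian*, arXiv:2512.14591.
- **[BB]** A. Björn, J. Björn, *Nonlinear Potential Theory on Metric Spaces*, EMS, 2011.
- **[Bu]** P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).
- **[CC]** J. Cheeger, T. H. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996).
- **[CN]** J. Cheeger, A. Naber, *Regularity of Einstein manifolds and the codimension 4 conjecture*, Ann. of Math. 182 (2015).
- **[CY]** S. Y. Cheng, S.-T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975).
- **[CM]** T. H. Colding, W. P. Minicozzi II, *Large scale behavior of kernels of Schrödinger operators*, Amer. J. Math. 119 (1997).
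- **[GS]** A. Grigor'yan, L. Saloff-Coste, *Stability results for Harnack inequalities*, Ann. Inst. Fourier 55 (2005).
- **[HK]** P. Hajłasz, P. Koskela, *Sobolev met Poincaré*, Mem. Amer. Math. Soc. 145 (2000).
- **[HMT]** S. Hirsch, P. Miao, L.-F. Tam, *Monotone quantities of $p$-harmonic functions and their applications*, arXiv:2211.06939.
- **[Ho]** I. Holopainen, *Volume growth, Green's functions, and parabolicity of ends*, Duke Math. J. 97 (1999).
- **[HI]** G. Huisken, T. Ilmanen, *The inverse mean curvature flow and the Riemannian Penrose inequality*, J. Differential Geom. 59 (2001).
- **[KV]** S. Kichenassamy, L. Véron, *Singular solutions of the $p$-Laplace equation*, Math. Ann. 275 (1986).
- **[LS]** P. Li, R. Schoen, *$L^p$ and mean value properties of subharmonic functions on Riemannian manifolds*, Acta Math. 153 (1984).
- **[LTW]** P. Li, L.-F. Tam, J. Wang, *Sharp bounds for the Green's function and the heat kernel*, Math. Res. Lett. 4 (1997).
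- **[MMT]** C. Mantoulidis, P. Miao, L.-F. Tam, *Capacity, quasi-local mass, and singular fill-ins*, J. Reine Angew. Math. 768 (2020).
- **[MRS]** L. Mari, M. Rigoli, A. G. Setti, *On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds*, Amer. J. Math. 144 (2022).
- **[MP]** V. G. Maz'ya, B. A. Plamenevskii, *Estimates in $L_p$ and in Hölder classes and the Miranda–Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary*, Math. Nachr. 81 (1978).
- **[Mo]** R. Moser, *The inverse mean curvature flow and $p$-harmonic functions*, J. Eur. Math. Soc. 9 (2007).
- **[XYZ]** C. Xia, J. Yin, X. Zhou, *Mass-$p$-capacity inequalities in asymptotically flat half-spaces*, arXiv:2605.31202.
- **[Xu]** K. Xu, *Isoperimetry and the properness of weak inverse mean curvature flow*, Calc. Var. Partial Differential Equations 63 (2024).
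- **[YZ]** J. You, H. Zhang, *Gromov's Euclidean endpoint $C^0$ rigidity for the positive mass theorem*, arXiv:2606.15372.
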